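\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\sU}{\mathscr U}
\newcommand{\sG}{\mathscr G}
\newcommand{\Prd}{\mathscr P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tO}{\widetilde{\mathrm O}}
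\newcommand{\twp}{\widetilde{\wp}}
\newcommand{\bs}{\backslash}

\title{Quartic Symmetroids, Cyclic Covers, and the Gaussian Ball Quotient of Dimension Ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The determinant on a five-dimensional space of symmetric $4\times4$ matrices defines a quartic threefold. We show that the cyclic cover of $\PP^4$ of degree four branched along it carries a Hodge structure of ball type, and we prove the global Torelli theorem. Modulo apolarity, the period map is an open embedding of the moduli space into $\PU(10,1;\ZZ[i])\bs\BB^{10}$. Hence this Picard modular variety is unirational, and its group is virtually generated by complex reflections. We also disprove the global Torelli conjecture of Yu and Zheng for Calabi--Yau cyclic covers of ball type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

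\section{Introduction}

Few classical moduli spaces are known to be ball quotients. Most of them were found by taking a cyclic cover branched along the varieties in question and studying one eigenspace of its cohomology. The largest examples are defined over the Eisenstein or the Gaussian integers.

\begin{ex}[Eisenstein integers]
Deligne--Mostow theory \cite{DM,Mos} reaches dimension $9$. Cubic threefolds give dimension $10$ \cite{ACT,LS}. Recently Engel \cite{Eng} described a birational period map from a family of nodal Calabi--Yau threefolds to the Eisenstein Picard modular variety of dimension $12$.
\end{ex}

\begin{ex}[Gaussian integers]
Deligne--Mostow theory reaches dimension $5$, and plane quartics give dimension $6$ \cite{Kon}. Projective $K3$ surfaces with an automorphism of order four give dimension at most $9$, since their transcendental lattices have rank at most $21$.
\end{ex}

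Yu and Zheng \cite{YZ} searched for further examples among Calabi--Yau cyclic covers branched along normal crossing divisors. The arithmetic ball quotients they found are all commensurable with Deligne--Mostow quotients. In this paper we use instead a determinantal branch divisor. Its singular curve removes the unwanted Hodge number.

Let $V=\CC^4$. We regard elements of $\Sym^2V$ and $\Sym^2V^*$ as symmetric matrices, paired by $\langle q,q'\rangle=\operatorname{tr}(qq')$. Put $\sG=\Gr(5,\Sym^2V)$. For $L\in\sG$, the apolar space $L^\perp\subset\Sym^2V^*$ also has dimension five.

\begin{defn}
We call $L$ \emph{transversal} if there are no nonzero $q\in L$ and $q'\in L^\perp$ with $qq'=0$. Equivalently, $\PP(L)$ is transversal to the stratification of $\PP(\Sym^2V)$ by rank. Let $\sU\subset\sG$ be the set of transversal spaces, and let $\Delta=\sG-\sU$.
\end{defn}

Changes of coordinates and the apolarity $L\mapsto L^\perp$ generate a group $G=\PGL(V)\rtimes\ZZ/2$ acting on $\sU$. The quotient has dimension $25-15=10$.

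The \emph{symmetroid} of $L$ is the quartic $X_L=\{\det q=0\}\subset\PP(L)$. The cyclic cover $w^4=\det q$ has unramified part
\[
Y_L=\{q\in L\mid \det q=1\},
\]
on which $\mu_4$ acts by scalars. Let $\chi$ be the tautological character of $\mu_4$, and put $H_L=H^4(Y_L,\QQ(i))_\chi$. Finally, let $\Gamma=\PU(10,1;\ZZ[i])$ be the projective unitary group of the form $|z_1|^2+\dots+|z_{10}|^2-|z_0|^2$ on $\ZZ[i]^{11}$. It acts on the ball $\BB^{10}$ of negative lines.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $L\in\sU$, the Hodge structure $H_L$ is pure and of ball type: its only nonzero Hodge numbers are $h^{3,1}=1$ and $h^{2,2}=10$.
\item Its period domain can be identified with $\BB^{10}$ so that the projective monodromy group is a subgroup of finite index in $\Gamma$, and the period map induces an open embedding
\[
\Prd\colon\sU/G\hookrightarrow\Gamma\bs\BB^{10}.
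\]
\end{enumerate}
\end{thm}

To our knowledge, this is the first Gaussian ball quotient obtained from cyclic covers that is too large to come from $K3$ surfaces. It is a Gaussian counterpart of the theorem on cubic threefolds.

\begin{cor}\label{cor:main}
The variety $\Gamma\bs\BB^{10}$ is unirational, and $\Gamma$ has a subgroup of finite index generated by complex reflections of order two.
\end{cor}

The largest Gaussian reflection lattice that we know in the literature acts on $\BB^9$; see \cite{Bas}. We do not determine the image of $\Prd$, and our ball is smaller than Engel's Eisenstein ball.

The proof constructs a second period map. With $W=\wedge^2V$, the space $L\oplus L^\perp$ is Lagrangian in $\wedge^3W$. Such Lagrangians have periods in a type IV domain of dimension $20$, and O'Grady proved a Torelli theorem and a duality theorem for them \cite{OG08,OG15}. Our Lagrangians are self-dual, so their periods lie in the fixed locus of an involution. A degree count on a line in $\sG$ shows that this locus is a ball. Deducing a ball uniformization from a type IV Torelli theorem follows Kond\=o \cite{Kon} and Looijenga--Swierstra \cite{LS}, with a duality in place of an automorphism. The use of Lagrangians was suggested by \cite{Eng}. We then compare the two period maps. Their Higgs bundles agree on a double cover of a general line, and a lemma of Simpson forces the maps to coincide.

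Injectivity is not automatic for period maps of ball type. Yu and Zheng conjectured it for their Calabi--Yau families \cite[Conjecture 6.4]{YZ}, and Proposition \ref{prop:YZ} gives a counterexample.

In \S\ref{sec:disc} we describe $\Delta$. In \S\ref{sec:hodge} we compute the Hodge numbers and the local monodromy of $H_L$. The second period map is constructed in \S\ref{sec:lag}, and the comparison is made in \S\ref{sec:period}. The counterexample is in \S\ref{sec:YZ}, which is independent of the rest.

\section{The Discriminant}\label{sec:disc}

\subsection{Decomposable vectors}
The wedge product gives a quadratic form on $W=\wedge^2V$ and a symplectic form on $\wedge^3W$. The eigenspace decomposition of the Hodge star operator is
\[
\wedge^3W=\Sym^2V\oplus\Sym^2V^*.
\]
The summands are Lagrangian, and the symplectic form pairs them by a multiple of $\langle\ ,\ \rangle$. Let $\sigma(q,q')=(q,-q')$; this is a multiple of the star operator. For $L\in\sG$ put
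\[
A_L=L\oplus L^\perp .
\]
This identifies $\sG$ with a component of the fixed locus of $\sigma$ on the Lagrangian Grassmannian $\LG$ of $\wedge^3W$. Conjugation by $\sigma$ acts on $\PGL(W)$ as inverse transpose. Its fixed subgroup is $\mathrm{PO}(W)$, which acts on $\sG$ as $G$.

\begin{lem}\label{lem:dec}
The decomposable vectors $(q,q')\in\wedge^3W$ with $\langle q,q'\rangle=0$ are the vectors that lie in $\Sym^2P\oplus\Sym^2P^\perp$ for some two-dimensional $P\subset V$ and satisfy
\[
a\det q+b\det q'=0.
\]
Here the determinants are $2\times2$, and $a,b$ are nonzero constants depending on bases of $P$ and $P^\perp$. Consequently, $A_L$ contains a nonzero decomposable vector if and only if $L\in\Delta$.
\end{lem}

\begin{proof}
Let $\alpha=(q,q')$ be decomposable. Up to nonzero factors, $\alpha\wedge\sigma\alpha$ equals both $\langle q,q'\rangle$ and the Gram determinant of the corresponding three-space. It therefore vanishes exactly when $\alpha\in e\wedge\wedge^2(e^\perp/e)$ for some isotropic $e\ne0$.

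Write $\CC e=\wedge^2P$ and $V=P\oplus P'$. Let $\CC^\times$ act with weights $1$ on $P$ and $-1$ on $P'$. The top weight space of $\wedge^3W$ is
\[
e\wedge\wedge^2(P\otimes P')=\Sym^2P\oplus\Sym^2P^\perp.
\]
Its decomposable vectors form a nondegenerate quadric invariant under $\mathrm{SL}(P)\times\mathrm{SL}(P')$. This proves the first assertion.

If $L$ or $L^\perp$ contains a matrix of rank one, this matrix is decomposable. Also $L\in\Delta$, because the rank one stratum has codimension six. Otherwise, both conditions in the last assertion say that there are $q\in L$ and $q'\in L^\perp$ of rank two with $qq'=0$.
\end{proof}

\subsection{The general point of the discriminant}
Let $I$ be the variety of triples $(L,[q],[q'])$ with $q\in L$ and $q'\in L^\perp$ of rank two and $qq'=0$. It is smooth and irreducible, of dimension $4+2+2+\dim\Gr(4,8)=24$.

\begin{prop}\label{prop:disc}
The set $\Delta$ is an irreducible hypersurface of degree $42$. For general $L\in\Delta$ the following hold.
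\begin{enumerate}
\item Neither $L$ nor $L^\perp$ contains a matrix of rank one, and the fiber of $I$ over $L$ is one reduced point $([q],[q'])$.
\item $T_L\Delta=\{\varphi\in\Hom(L,\Sym^2V/L)\mid\langle\varphi(q),q'\rangle=0\}$.
\item The scheme $\PP(A_L)\cap\Gr(3,W)$ consists of two reduced points.
\end{enumerate}
\end{prop}

\begin{proof}
The Chow form of $\Gr(3,W)\subset\PP^{19}$ has degree $42$ on $\Gr(10,20)$. The map $L\mapsto A_L$ pulls $\calO(1)$ back to $\calO(2)$. By Lemma \ref{lem:dec}, $\Delta$ is thus the zero set of a section of $\calO_{\sG}(84)$. The locus where $L$ or $L^\perp$ contains a matrix of rank one has dimension at most $3+20=23$. Hence $\Delta$ is the closure of the image of $I$, and it is an irreducible hypersurface.

For general $L\in\Delta$, the map $I\to\Delta$ is \'etale at every point over $L$. Since $q'$ is conormal to the rank two stratum at $q$, its differential takes values in the hyperplane in (2). This hyperplane is therefore $T_L\Delta$, and it determines $[q]$ and $[q']$. This proves (1) and (2).

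After scaling $q'$, the points of $\PP(A_L)\cap\Gr(3,W)$ are $\alpha_\pm=(q,\pm q')$. The function $\langle q,q'\rangle$ vanishes on $A_L$, so the intersection is a subscheme of the zero scheme of the Gram determinant. That divisor is smooth at three-spaces with one-dimensional radical, such as $\alpha_\pm$. There it is \'etale over the variety of pairs $([q],[q'])$, by Lemma \ref{lem:dec}. So (3) follows from (1).

By (3), the Chow hypersurface has two smooth branches at $A_L$. The affine tangent space $T_\pm$ of $\Gr(3,W)$ at $\alpha_\pm$ is Lagrangian and meets $A_L$ in $\CC\alpha_\pm$. Hence $A_L+T_\pm=\alpha_\pm^\perp$, and the tangent space of the corresponding branch is given by $\dot\alpha_\pm\wedge\alpha_\pm=0$. On $T_L\sG$ this linear form is a nonzero multiple of $\langle\varphi(q),q'\rangle$. Both branches are thus transversal to $\sG$. Our section of $\calO(84)$ vanishes to order two along $\Delta$, so $\deg\Delta=42$.
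\end{proof}

This degree also appears as an algebraic degree of semidefinite programming \cite{NRS}.

\begin{lem}\label{lem:stab}
A general point of $\Delta$ has finite stabilizer in $\mathrm{SL}(V)$.
\end{lem}

\begin{proof}
If $L$ has infinite stabilizer, it is preserved by some nonzero $\xi\in\mathfrak{sl}(V)$ that is nilpotent or generates a subgroup $\CC^\times$. The lines $\CC\xi$ form countably many conjugacy classes. It suffices to show that, for each class, the invariant spaces $L$ sweep out a set of dimension at most $23$.

Suppose that $\xi$ is semisimple, with eigenvalue multiplicities $(3,1)$, $(2,2)$, $(2,1,1)$ or $(1^4)$. The class has dimension $6,8,10$ or $12$. The multiplicities $n_j$ of $\xi$ on $\Sym^2V$ are at most $6,4,4$ or $2$. The fixed locus in $\sG$ has dimension at most $\sum n_j^2/4$, hence at most $15,10,10$ or $5$.

Suppose that $\xi$ is nilpotent, of Jordan type $(2,1,1)$, $(2,2)$, $(3,1)$ or $(4)$. The class of $\CC\xi$ has dimension $5,7,9$ or $11$. The Jordan type on $\Sym^2V$ has dual partition $(m_j)=(6,3,1)$, $(4,3,3)$, $(4,2,2,1,1)$ or $(2^3,1^4)$. Every invariant subspace belongs to an invariant complete flag. These flags form a variety of dimension $\sum\binom{m_j}2=18,12,8$ or $3$.

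In all eight cases the sum of the two dimensions is at most $23$.
\end{proof}

\subsection{A complete curve}\label{subsec:curve}
Remove from $\sG$ a proper closed invariant subset of $\Delta$, so that the remaining points of $\Delta$ are smooth and general in all the senses used in this paper. Let $\widetilde\sG$ be the double cover of the resulting open set branched along $\Delta$. It exists because $42$ is even, and it is smooth.

A general line $\ell\subset\sG$ avoids the removed set and meets $\Delta$ transversally. Its preimage $\tilde\ell\subset\widetilde\sG$ is a smooth projective curve with $42$ ramification points. Since $K_{\sG}=\calO(-10)$, we have
\begin{equation}\label{eq:degree}
\deg T_{\widetilde\sG}|_{\tilde\ell}=2\cdot10-42=-22.
\end{equation}

\section{Hodge Structures of the Cyclic Covers}\label{sec:hodge}

\subsection{Hodge numbers}
Let $L\in\sU$. By transversality, the singular locus of $X_L$ is the smooth curve $C$ of matrices of rank two, and $X_L$ has transversal $A_1$ singularities along it. The resolution of the ideal of $3\times3$ minors \cite{Joz} is
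\begin{equation}\label{eq:joz}
0\to\calO(-5)^6\to\calO(-4)^{15}\to\calO(-3)^{10}\to\mathcal I_C\to0.
\end{equation}
Thus $C$ is connected, has degree $10$ and genus $6$, and lies on no quadric.

Let $\pi\colon Z\to\PP(L)$ be the blowup along $C$, with exceptional divisor $E$ and hyperplane class $h$. Put $N=2h-E$. The strict transform $\widetilde X$ of $X_L$ is smooth and irreducible, of class $2N$. The divisor $D=\widetilde X+E$ has simple normal crossings, and $K_Z+D=-h+E$. This construction works in families over $\sU$.

\begin{prop}\label{prop:hodge}
The spaces $H_L$ form a polarized variation of pure Hodge structures over $\sU$ with $h^{3,1}=1$, $h^{2,2}=10$ and no other nonzero Hodge numbers. The line bundle $H^{3,1}$ is isomorphic to $\calO_{\sG}(1)|_{\sU}$.
\end{prop}

\begin{proof}
The space $H_L$ is the fourth cohomology of a rank one local system $\LL$ on the affine variety $Z-D$. Its monodromy has order four around $\widetilde X$ and order two around $E$. Hence $H^*_c(Z-D,\LL)\to H^*(Z-D,\LL)$ is an isomorphism. It follows that the cohomology is concentrated in degree four, is pure, and is polarized by the intersection form.

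Its dimension is the Euler characteristic $5-e(X_L)$, which we may compute for general $L$. Consider
\[
X'=\{([q],[\xi])\in\PP(L)\times\PP(V^*)\mid q\xi=0\}.
\]
The map $X'\to X_L$ has fibers $\PP^1$ over $C$ and is bijective elsewhere. The map $X'\to\PP(V^*)$ has fibers $\PP^1$ over the degeneracy locus $C'$ of $L\otimes\calO\to V\otimes\calO(1)$, and is bijective elsewhere. As $\Sym^2V$ generates $V\otimes\calO(1)$, the locus $C'$ is a smooth curve. Its Hilbert--Burch resolution $0\to\calO(-5)^4\to\calO(-4)^5\to\mathcal I_{C'}\to0$ gives genus $11$. Therefore $e(X_L)-10=4-20$, and $\dim H_L=11$.

The eigensheaves of the normalized cyclic cover of $Z$ are $\calO(-3h+E)$ for $\chi$ and $\calO(-h)$ for $\overline\chi$. If $\mathcal M$ is one of them, the corresponding $(p,q)$-part is $H^q(Z,\Omega^p_Z(\log D)\otimes\mathcal M)$; see \cite[\S3]{EV}. Put $k=2$ for $\chi$ and $k=1$ for $\overline\chi$. Then
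\[
H^{4,0}=H^0(Z,-kN)=0,\qquad H^{3,1}=H^1\bigl(Z,T_Z(-\log D)(-kN)\bigr).
\]
We use the exact sequences
\begin{gather*}
0\to T_Z(-\log E)\to\pi^*T_{\PP^4}\to(\pi|_E)^*\mathcal N_{C/\PP^4}\to0,\\
0\to T_Z(-\log D)\to T_Z(-\log E)\to\calO_{\widetilde X}(2N)\to0.
\end{gather*}
For $k=1,2$ we have $R\pi_*\calO_E(kE)=0$ and $R\pi_*\calO_Z(kE)=\calO$. The first sequence gives
\[
H^j\bigl(Z,T_Z(-\log E)(-kN)\bigr)=H^j\bigl(\PP^4,T_{\PP^4}(-2k)\bigr)=0\qquad(j=0,1).
\]
The second then gives $H^{3,1}=H^0(\widetilde X,(2-k)N)$. For $\chi$ this has dimension one. For $\overline\chi$ it equals $H^0(Z,N)$, since $H^0(Z,-N)=H^1(Z,-N)=0$. But $H^0(Z,N)=H^0(\mathcal I_C(2))=0$ by \eqref{eq:joz}. Complex conjugation shows that $h^{1,3}_\chi=h^{0,4}_\chi=0$, so $h^{2,2}_\chi=10$.

The relative canonical bundle of the family $\PP(L)$ is $\calO(-5h)\otimes\det L^*$. The same computation over $\sU$ therefore identifies $H^{3,1}_\chi$ with $\det L^*=\calO_{\sG}(1)$.
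\end{proof}

\subsection{Local monodromy}

\begin{prop}\label{prop:local}
The monodromy $M$ of $H_L$ around $\Delta$ satisfies $M^2=1$. The variation extends to $\widetilde\sG$, and its Hodge line $H^{3,1}$ has degree at least $2$ on $\tilde\ell$.
\end{prop}

\begin{proof}
Let $L_t$ be a pencil transversal to $\Delta$ at a general point $L_0$. The $\PP(L_t)$ are hyperplanes in some $\PP^5$. Extend $\LL$ by zero to the total space of the pencil. By Proposition \ref{prop:disc}(1), $\PP(L_0)$ is transversal to the rank strata except at $[q]$. Hence the vanishing cycles are supported at $[q]$.

By Proposition \ref{prop:disc}(2), $[q]$ is not a base point, and $\PP^5$ is transversal to the rank two stratum there. Choose local coordinates $(x,y,z,u,v)$ on $\PP^5$ in which $\det$ is a unit times $x^2+y^2+z^2$. The covector $dt$ at $[q]$ is proportional to $q'$, which has rank two, so we may assume that $dt=dz$ there. The singular scheme of $\{t=0\}$ in the surface $x=y=z=0$ is the fiber of $I$ over $L_0$. It is reduced, so $t$ has a nondegenerate critical point on this surface.

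The Morse lemma with parameters, applied to $(u,v)$, gives $t=uv+\psi(x,y,z)$. Take $\psi$ as the new coordinate $z$. Apply the same lemma to $\det$ in the variables $(x,y)$, and rescale them by a unit. We obtain
\[
t=z+uv,\qquad \det=\text{unit}\cdot(x^2+y^2+z^2).
\]
Let the circle act with weights $(1,1,1,1,0)$. Along an orbit $t$ winds once around zero and $\det$ winds twice. So the monodromy on the vanishing cycles is the holonomy of $\LL$ along this orbit, namely $-1$. Since $M-1$ factors equivariantly through the vanishing cycles, $(M+1)(M-1)=0$.

A polarized variation with trivial local monodromy extends \cite{Sch}, so ours extends to $\widetilde\sG$. The square of its Hodge line descends to the image of $\widetilde\sG$ in $\sG$, and restricts to $\calO(2)$ on $\sU$. Its first Chern class is thus that of $\calO(2+42m)$ for some $m\in\ZZ$. The Hodge line then has degree $2+42m$ on $\tilde\ell$. Its curvature is semipositive, so $m\ge0$.
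\end{proof}

\section{Self-dual Lagrangians}\label{sec:lag}

\subsection{Periods of Lagrangians}
Let $\Sigma\subset\LG$ be the set of Lagrangians containing a nonzero decomposable vector. Write $W=\CC w_0\oplus W'$, so that $\wedge^3W=w_0\wedge\wedge^2W'\oplus\wedge^3W'$. A Lagrangian $A$ transversal to $\wedge^3W'$ is the graph of a quadratic form $f_A$ on $\wedge^2W'$. Let $S_A$ be the double cover of $\Gr(2,W')$ branched along $f_A=0$. It is a Gushel--Mukai sixfold.

Let $\Lambda=E_8^2\oplus\mathrm{II}_{1,1}^2\oplus\langle2\rangle^2$, a lattice of signature $(20,2)$, with type IV domain $\DD$. Let $\tO\subset\mathrm O(\Lambda)$ be the subgroup acting trivially on $\Lambda^*/\Lambda$. It has index two and contains $-1$. We need the following known results.

\begin{thm}[O'Grady, Debarre--Iliev--Manivel, Debarre--Kuznetsov]\label{thm:EPW}
Let $A\in\LG-\Sigma$.
\begin{enumerate}
\item For general $W'$, the space $A$ is transversal to $\wedge^3W'$. Whenever this holds, $S_A$ is smooth. Its vanishing cohomology is isometric to $\Lambda$ up to sign and has Hodge numbers $(1,20,1)$. The period point $\wp(A)\in\tO\bs\DD$ depends only on $A$.
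\item The map $\wp$ induces an open embedding of $(\LG-\Sigma)/\PGL(W)$. The stabilizer of $A$ is finite, and it is trivial for very general $A$.
\item The local lifts $\twp$ of $\wp$ to $\DD$ are submersions.
\item $\wp(\sigma A)=r\,\wp(A)$, where $r$ generates $\mathrm O(\Lambda)/\tO$.
\end{enumerate}
\end{thm}

For (1), see \cite{DK18} and \cite[Theorem 5.1 and \S5.4]{DK19}, where $\wp$ is identified with the period map of double EPW sextics. For (2), see \cite[Theorem 1.3]{OG15}, which rests on Verbitsky's Torelli theorem, and \cite[Appendix B]{DK18}. Part (3) is the submersivity of the period map of Gushel--Mukai fourfolds \cite[Theorem 4.4]{DIM}; that map factors through $\wp$ by \cite{DK19}. Part (4) is \cite[Theorem 1.1]{OG08}, since $\sigma A$ corresponds to the annihilator of $A$ under $W\cong W^*$.

By (2), all points of $\sU$ have finite stabilizers. As $\sU$ is affine, the geometric quotient $\sU/G$ exists. With Lemma \ref{lem:stab}, we also see that
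\[
\calT=T_{\widetilde\sG}/(\mathfrak{sl}(V)\otimes\calO)
\]
is a vector bundle of rank $10$ on $\widetilde\sG$. By \eqref{eq:degree}, it has degree $-22$ on $\tilde\ell$.

\subsection{The fixed locus}
Choose a lift $\twp$ near a point $A_L$ with $L\in\sU$. By Theorem \ref{thm:EPW}(4) and the countability of $\mathrm O(\Lambda)$, there is $g\in\mathrm O(\Lambda)-\tO$ with
\[
\twp\circ\sigma=g\circ\twp.
\]
Since $\twp$ is open and $\sigma^2=1$, we have $g^2=\pm1$. Let $F$ be the component of the fixed locus of $g$ on $\DD$ containing $\twp(A_L)$. Analytic continuation along $\sU$ gives a multivalued map $p_1\colon\sU\to F$, with monodromy in $\tO/\pm1$.

The differential of $\twp$ is surjective with kernel $\mathfrak{sl}(W)$, and it intertwines $\sigma$ and $g$. Taking invariants gives an isomorphism
\begin{equation}\label{eq:dp}
dp_1\colon T_L\sG/\mathfrak{so}(W)\xrightarrow{\ \sim\ }T_{p_1(L)}F,
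\end{equation}
where $\mathfrak{so}(W)=\mathfrak{sl}(V)$. Thus $\dim F=10$. If $g^2=1$, then $F$ is a type IV domain. If $g^2=-1$, it is a ball.

\begin{prop}\label{prop:ball}
We have $g^2=-1$. The map $p_1$ extends to a multivalued map on $\widetilde\sG$, and $dp_1\colon\calT\to p_1^*T_F$ is an isomorphism. The pullback of the tautological line bundle has degree $2$ on $\tilde\ell$.
\end{prop}

\begin{proof}
For general $W'$, the condition $A_L\cap\wedge^3W'\ne0$ defines a divisor of degree two in $\sG$. It cannot contain $\Delta$. So the sixfolds $S_{A_L}$ are defined near a general point $L_0\in\Delta$.

The decomposable vectors outside $\wedge^3W'$ are the vectors $w_0\wedge\xi+\eta$ with $\xi\ne0$ decomposable and $\eta\in\xi\wedge W'$. They form the conormal bundle of the punctured cone over $\Gr(2,W')$. Hence $\PP(A)\cap\Gr(3,W)$ is the singular scheme of the branch divisor $f_A=0$. By Proposition \ref{prop:disc}(3), $S_{A_{L_0}}$ has exactly two singular points, both nodes. The local monodromy lies in the group generated by two commuting Picard--Lefschetz reflections, so its square is trivial. Therefore $p_1$ extends to $\widetilde\sG$.

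Let $\lambda$ be the tautological line bundle on $F$, and let $d\ge0$ be the degree of its pullback to $\tilde\ell$. Since $\tO/\pm1$ acts on $\lambda^2$, the number $2d$ is an integer. The canonical bundle of $F$ is $\lambda^c$, where $c=10$ for a type IV domain and $c=11$ for a ball.

By \eqref{eq:dp}, $\det dp_1$ can vanish only along the ramification divisor, which is irreducible. Let $\rho\ge0$ be the order of vanishing. Comparing degrees on $\tilde\ell$ gives
\[
-cd=-22+42\rho.
\]
As $d\ge0$, this forces $\rho=0$. Then $c\cdot2d=44$, which excludes $c=10$. Hence $c=11$ and $d=2$.
\end{proof}

\subsection{The lattice and the Torelli theorem}
The lattice $\Lambda$ has a unique integral overlattice $\Lambda'$ of index two. It is odd and unimodular, and $\Lambda$ is its even sublattice, so $\mathrm O(\Lambda)=\mathrm O(\Lambda')$. Let $i$ act on $\Lambda'$ as $g$. The form $(x,y)+i(x,gy)$ makes $\Lambda'$ an odd unimodular Hermitian $\ZZ[i]$-lattice of signature $(10,1)$. Such a lattice is unique \cite[Theorem 7.1]{All}.

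Replacing $g$ by $-g$ if necessary, we may assume that $F$ lies in the projectivized $i$-eigenspace of $g$. Then $F=\BB^{10}$, and the centralizer of $g$ in $\mathrm O(\Lambda)$ acts on it as $\Gamma$. An isometry of $\Lambda$ that maps an open subset of $F$ into $F$ preserves this eigenspace, so it commutes with $g$. This applies to the monodromy of $p_1$ and to the isometries induced by elements of $G$. We obtain a holomorphic map
\[
\Prd_1\colon\sU/G\to\Gamma\bs\BB^{10},
\]
which is algebraic by \cite{Bor}.

\begin{prop}\label{prop:torelli}
The map $\Prd_1$ is an open embedding.
\end{prop}

\begin{proof}
By \eqref{eq:dp} the map is open. An open map from a Hausdorff space is injective if it is injective over a dense subset of its image. Since the target is normal, it suffices to treat very general fibers.

Let $L\in\sU$ be very general. An isometry of $\Lambda$ fixing $p_1(L)$ fixes $F$ pointwise. It acts on the $i$-eigenspace by a unit of $\ZZ[i]$, so it is a power of $g$. As $g\notin\tO$, the stabilizer of $p_1(L)$ in $\tO$ is $\{\pm1\}$.

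We claim that $A_L$ has trivial stabilizer in $\PGL(W)$. An element $\phi$ of the stabilizer has finite order. Near $A_L$ we have $\twp\circ\phi=\gamma\circ\twp$ for some $\gamma\in\tO$ fixing $p_1(L)$, so $\twp\circ\phi=\twp$. Choose a $\phi$-invariant local slice transversal to the orbit. The map $\twp$ is injective on it, so $\phi$ fixes it pointwise. The slice contains very general Lagrangians, so $\phi=1$.

Now suppose $\Prd_1(L')=\Prd_1(L)$. Every element of $\Gamma$ has a representative in $\tO$, after multiplication by $g$ if needed. Hence $\wp(A_{L'})=\wp(A_L)$, and $A_{L'}=\phi A_L$ for some $\phi\in\PGL(W)$. Both Lagrangians are fixed by $\sigma$, so $\sigma\phi\sigma$ also maps $A_L$ to $A_{L'}$. By the claim, $\sigma\phi\sigma=\phi$. Thus $\phi\in\mathrm{PO}(W)=G$.
\end{proof}

\section{Period Map and Monodromy Group}\label{sec:period}

Let $p_2$ be the multivalued period map of the variation $H_L$. By \S\ref{sec:hodge}, it is defined on $\widetilde\sG$ and takes values in a ball of dimension $10$. We give each ball the K\"ahler form defined by the curvature of its tautological line bundle. Let $\omega_1,\omega_2$ be the pullbacks of these forms by $p_1,p_2$.

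We use the following case of \cite[Lemma 1.2]{Sim}. For a polarized complex variation of Hodge structures on a compact curve, a holomorphic section of the graded Hodge bundle that is killed by the Higgs field is flat.

\begin{prop}\label{prop:compare}
Up to an isometry of balls, $p_1=p_2$.
\end{prop}

\begin{proof}
We first work on $\tilde\ell$. Since $11$ is prime to $4$, we have $\Gamma\cong\mathrm{SU}(10,1;\ZZ[i])$. Thus $p_1$ is the period map of a polarized complex variation of rank $11$. Write the graded Hodge bundles of the two variations as $\lambda_j\oplus Q_j$, where $\lambda_j$ is the Hodge line and $Q_j$ has rank $10$. Both period maps are locally constant on $\mathrm{SL}(V)$-orbits. Their differentials on $\widetilde\sG$ therefore give maps
\[
\kappa_j\colon\lambda_j\otimes\calT|_{\tilde\ell}\to Q_j\qquad(j=1,2).
\]
The Higgs field is zero on $Q_j$. On $\lambda_j$ it is obtained by composing $\kappa_j$ with $T_{\tilde\ell}\to\calT|_{\tilde\ell}$. By Proposition \ref{prop:ball}, $\kappa_1$ is an isomorphism.

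By Propositions \ref{prop:local} and \ref{prop:ball}, we have $\deg\lambda_2\ge2=\deg\lambda_1$. Every line bundle of degree zero on $\tilde\ell$ is unitary flat. After twisting the first variation by such a bundle, which does not change $\omega_1$, there is a nonzero holomorphic map $s\colon\lambda_1\to\lambda_2$. Define
\[
\Phi=s\oplus\bigl(\kappa_2\circ(s\otimes1)\circ\kappa_1^{-1}\bigr)\colon\lambda_1\oplus Q_1\to\lambda_2\oplus Q_2.
\]
This map is holomorphic and commutes with the Higgs fields. By Simpson's lemma, applied to the $\Hom$ of the two variations, it is flat. Since it also preserves the Hodge decompositions, it is parallel for the Chern connections of the Hodge metrics. In particular $s$ is parallel and nonzero, so $\lambda_1$ and $\lambda_2$ have the same curvature. This proves $\omega_1=\omega_2$ on $\tilde\ell$.

The tangent vectors to lines through $L$ are the tensors of rank one in $T_L\sG=L^*\otimes(\Sym^2V/L)$. By continuity, $\omega_1$ and $\omega_2$ give the same length to every such tensor, for all $L\in\sU$. Polarizing in each factor separately shows that $\omega_1=\omega_2$ on $\sU$.

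As $p_1$ is a submersion, it follows that locally $p_2=\psi\circ p_1$ for a holomorphic isometry $\psi$ between open subsets of the balls. Such an isometry extends to the whole ball, and the identity persists under analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:hodge}. Identify the two balls by Proposition \ref{prop:compare}. Since $p_1$ has open image, the two projective monodromy representations coincide. Hence $\Prd=\Prd_1$, which is an open embedding by Proposition \ref{prop:torelli}.

Finally, \cite[Proposition 6.1]{YZ} says that the monodromy of a generically locally biholomorphic period map on a smooth quasi-projective variety has finite index in any arithmetic group containing it. We apply it to a smooth subvariety of $\sU$ of dimension $10$ transversal to a general orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
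The rational variety $\sG$ dominates $\Gamma\bs\BB^{10}$. Since $\sG$ is simply connected, meridians of $\Delta$ generate $\pi_1(\sU)$. At a ramification point of $\widetilde\sG$, the covering involution acts on $\calT$ with eigenvalues $(-1,1,\dots,1)$. By Proposition \ref{prop:ball}, a meridian acts in the same way on the tangent space of the ball at a fixed point. It is therefore a complex reflection of order two.
\end{proof}

\section{Relation to Calabi--Yau Triple Covers}\label{sec:YZ}

For a partition $T$ of ball type, let $\mathcal M_T$ be the moduli space of branch divisors in \cite{YZ}, and let $\Gamma_T$ be the monodromy group. Conjecture 6.4 of that paper states that $\mathcal M_T\to\Gamma_T\bs\BB$ is an open embedding. This fails for one of the four maximal families on $(\PP^1)^3$.

\begin{prop}\label{prop:YZ}
For $T=(\calO(3,2,0),\calO(0,1,3))$, the period map $\mathcal M_T\to\Gamma_T\bs\BB^9$ is not injective.
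\end{prop}

\begin{proof}
A divisor of type $T$ has the form $C_1\times\PP^1+\PP^1\times C_2$. The curves $C_1,C_2$ are triple covers of the middle factor, with branch divisors $B_1,B_2$ of degrees $8$ and $4$. Suppose the curves are smooth and $B_1+B_2$ is reduced. Then the divisor has normal crossings. By \cite[Propositions 8.1 and 8.3]{YZ}, its period is the Deligne--Mostow period of the twelve points $B_1+B_2$ with weights $1/6$.

The period map has rank $9$ by \cite[Theorem 2.5]{YZ}, so both maps $C_j\mapsto B_j$ are dominant. They have local sections near general points. By dimension, their general fibers are finite unions of orbits of the automorphism group of the outer factor.

Take general $C_1,C_2$. Move $C_2$ by an automorphism of the middle factor, general subject to the condition that $B_1$ and $B_2$ share one point, say $0$. Using the local sections, move this point to $s$ in $B_1$ and to $-s$ in $B_2$, keeping the other ten points fixed. We obtain normal crossing divisors $D_s$ for small $s\ne0$. For general $s$ the twelve points are general, so $D_s$ and $D_{-s}$ are stable.

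Along the path $se^{3\pi i\tau}$, $0\le\tau\le1$, the twelve points perform the cube of a half twist. A small perturbation keeps the path among stable divisors. For weights $1/6$, a half twist acts on the ball as a complex reflection of order three \cite{Mos}. Continuation along this path therefore ends at the point of the ball where it started. So $D_s$ and $D_{-s}$ have the same image in $\Gamma_T\bs\BB^9$.

An equivalence between $D_s$ and $D_{-s}$ would preserve a general set of twelve points on the middle factor, so it would be the identity on that factor. But $s$ belongs to $B_1$ for $D_s$ and to $B_2$ for $D_{-s}$. Hence the two points of $\mathcal M_T$ are distinct.
\end{proof}

\end{document}
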